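\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Optimal H\"older Exponent in Joris' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A16, 46E35, 30E10, 14H57}
\keywords{Joris' theorem, H\"older--Zygmund spaces, loss of derivatives,
pseudoanalytic extension, Davenport--Zannier pairs, weighted plane trees}

\begin{document}

\begin{abstract}
By a theorem of Joris, a function $f$ is smooth if two coprime powers
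$f^p$ and $f^q$ are smooth. We determine the exact H\"older--Zygmund
regularity of $f$ when the powers have only a finite smoothness $s$.
For $p<q$ this is done for all $s\ge q/p$ in the complex-valued case and
all $s\ge 2q/p$ in the real-valued case. The optimal exponent is piecewise
linear in $s$, with infinitely many pieces. It starts as $s/q$ and
eventually exceeds $s/(p+q)$ by a term of order $\sqrt s$. The estimate rests
on a pointwise bound for quotients of polynomials, used at every dyadic
scale. Optimality is derived from the existence of Davenport--Zannier pairs
with a non-vanishing residue.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sect}

In 1982 Joris \cite{Jo} proved that a function $f$ is of class $C^\infty$
as soon as $f^p$ and $f^q$ are, for two coprime integers $p$ and $q$.
Other proofs and extensions were given by Duncan, Krantz and Parks
\cite{DKP}, by Joris and Preissmann \cite{JP} and by Amemiya and Masuda
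\cite{AM}. A proof by holomorphic approximation appeared in \cite{MO}. It
enabled Thilliez \cite{Th} and Nenning, Rainer and Schindl \cite{NRS} to
carry the theorem over to ultradifferentiable classes.

In finite smoothness, derivatives are lost at the zeros of $f$. The present
paper determines how many. To our knowledge this was not known even for
$p=2$, $q=3$.

\bigskip

Let $2\le p<q$ be coprime, and let $C^s_*$ denote the H\"older--Zygmund
space of order $s>0$ on $\R^n$. The problem is to find the largest $r$ for
which
\begin{equation}\label{problem-eq}
  f^p\in C^s_*,\quad f^q\in C^s_* \quad\Longrightarrow\quad f\in C^r_*.
\end{equation}
Scaling suggests $r=s/q$, but this is correct only in a bounded range
of $s$. For complex-valued $f$ and $s\ge q/p$ the answer is
\begin{equation}\label{sigma-eq}
  \sigma(s)=\min\Bigl\{\,\frac sq,\ \ k+\frac{(k+1)(s-qk)}{(p+q)k-1}
  \ \text{ for integers }\ 1\le k<\frac sq\,\Bigr\}.
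\end{equation}
For real-valued $f$ and $s\ge 2q/p$ it is $2\sigma(s/2)$. In both cases
the endpoint is attained; see Theorems~\ref{reg-thm} and~\ref{opt-thm}.
For instance, if $f$ is real and $f^2,f^3\in C^s_*$ with $s\ge3$, then the
conclusion $f\in C^{s/3}_*$ is valid in general if and only if $s\le18$.

To prove the estimate, $f^p$ and $f^q$ are replaced at each dyadic scale by
polynomials $P$ and $Q$, for which $Q^p-P^q$ is small. Then $f$ is
approximated by a quotient $Q^b/P^a$, and the obstacle to regularity comes
from the \emph{complex} poles of this quotient. Their effect is controlled
through the Wronskian $pPQ'-qP'Q$, in analogy with the proof of the $abc$
theorem for polynomials. The integer $k$ in \eqref{sigma-eq} counts the zeros
of $P$ in a cluster, divided by $p$.

The extremal clusters are those with a constant Wronskian, the so-called
Davenport--Zannier pairs. Such a pair causes the full loss of derivatives if
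$P^{1/p}$ has a non-zero residue at infinity. A large part of the paper is
devoted to showing that pairs with this property exist in every relevant
degree.

Section~\ref{prel-sect} contains notation and the facts quoted from the
literature. The pointwise estimate for quotients is proved in
Section~\ref{pe-sect}, and the regularity theorem in Section~\ref{LP-sect}.
Section~\ref{res-sect} treats the residue problem, and
Section~\ref{opt-sect} gives the counterexamples.

\section{Preliminaries}\label{prel-sect}

Throughout, $2\le p<q$ are coprime integers, and $a,b\ge1$ are fixed integers
with $bq-ap=1$. We write
\begin{equation}
  d=p+q,\qquad \theta_k=\frac{k+1}{dk-1}\quad\text{for } k\ge1.
\end{equation}
The sequence $\theta_k$ decreases to $1/d$, and
\begin{equation}\label{relevant-eq}
  q\theta_k<1\iff pk>q+1.
\end{equation}
Open discs in $\C$ are denoted by $B(z,\rho)$, and $dA$ is area measure.
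The letters $c$ and $C$ stand for positive constants that may change from
line to line.

\subsection{H\"older--Zygmund spaces}
For $s>0$ and an integer $m>s$, the space $C^s_*(\R^n)$ consists of the
continuous functions with
\begin{equation}\label{norm-eq}
  \|u\|_s=\sup|u|+\sup_{h\ne0}|h|^{-s}\sup|\Delta_h^m u|<\infty .
\end{equation}
Here $\Delta^m_h$ is the $m$-th difference, and different $m$ give equivalent
norms. For non-integer $s$ this is the usual H\"older space.

On the line, fix a real, even $\psi\in C^\infty_0(\R)$ equal to $1$ near
$0$, and put $\varphi=\psi-\psi(2\,\cdot)$. Then $\|u\|_s$ is equivalent to
\begin{equation}\label{LP-eq}
  \sup|u|+\sup_{j\ge1}2^{js}\sup|\varphi(2^{-j}D)u|;
\end{equation}
see \cite[2.5.7, 2.5.12]{Tr}. Suppose $\|u\|_s\le1$ and $0<\ell\le1$, and set
$u_\ell=\psi(\ell D)u$. Summing the dyadic pieces by means of Bernstein's
inequality, and using $ps/q<s$, one obtains
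\begin{equation}\label{ul-eq}
  |u-u_\ell|+\ell^m|u_\ell^{(m)}|\le C\ell^s,\qquad
  \ell^j|u_\ell^{(j)}|\le C\ell^{\min(j,\,ps/q)}\quad\text{for } 0\le j<m.
\end{equation}

\subsection{The exponent}
We let $\nu=1$ for complex-valued and $\nu=2$ for real-valued functions, and
set
\begin{equation}\label{sigmanu-eq}
  \sigma_\nu(s)=\nu\sigma(s/\nu)
  =\min\Bigl\{\,\frac sq,\ \ \nu k+\theta_k(s-\nu qk)
   \ \text{ for }\ 1\le k<\frac s{\nu q}\,\Bigr\}.
\end{equation}
This is continuous in $s$. Only the $k$ that satisfy \eqref{relevant-eq} give
values below $s/q$. With $N=dk-1$, the $k$-th entry equals
$s/d+(d+1)s/(dN)+\nu pN/d^2+O(1)$. Hence
\begin{equation}\label{asymp-eq}
  \sigma_\nu(s)=\frac sd+2\sqrt{\frac{\nu p(d+1)}{d^3}\,s}+O(1)
  \quad\text{as } s\to\infty.
\end{equation}

\begin{exmp}\label{23-exmp}
For $p=2$, $q=3$ the first three pieces of $\sigma=\sigma_1$ are
\begin{equation}
  \frac s3\ \text{ for } s\le9,\qquad
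  \frac{2s+3}7\ \text{ for } 9\le s\le\frac{55}3,\qquad
  \frac{5s+16}{19}\ \text{ for } \frac{55}3\le s\le31.
\end{equation}
\end{exmp}

\subsection{Davenport--Zannier pairs}
For arbitrary polynomials $P$, $Q$ we put
\begin{equation}
  W=W(P,Q)=pPQ'-qP'Q .
\end{equation}

\begin{defn}
A \emph{pair of order $k$} consists of monic polynomials $P$, $Q$ of degrees
$pk$ and $qk$. It is \emph{centred} if the sum of the zeros of $PQ$ is $0$.
It is a \emph{Davenport--Zannier pair}, or DZ-pair, if $W$ is a non-zero
constant. For any pair, expand at infinity
\begin{equation}\label{g-eq}
  g(w)=P(w)^{1/p}=G(w)+e_1w^{-1}+e_2w^{-2}+\dots,
\end{equation}
with $G$ monic of degree $k$. We call $e_1$ the \emph{residue} of the pair.
\end{defn}

The residue is a polynomial in the coefficients of $P$. Let
$w_1,\dots,w_{dk}$ be the zeros of $P$ and $Q$, repeated according to
multiplicity. Put $\alpha_i=-q$ for the zeros of $P$ and $\alpha_i=p$ for
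those of $Q$. Then
\begin{equation}\label{log-eq}
  \frac{d}{dw}\log\frac{Q^p}{P^q}=\sum_i\frac{\alpha_i}{w-w_i}
  =\frac{W(w)}{\prod_i(w-w_i)}.
\end{equation}
Write $N=dk-1$. The affine substitution $w\mapsto\rho w+w_0$, followed by
division by the leading coefficients, has the effect
\begin{equation}\label{affine-eq}
  W(w)\mapsto\rho^{-N}W(\rho w+w_0),\qquad e_1\mapsto\rho^{-k-1}e_1.
\end{equation}

A multiple zero of $PQ$ is a zero of $W$, so the $w_i$ of a DZ-pair are
distinct. By \eqref{log-eq}, a pair is a DZ-pair if and only if $Q^p-P^q$
has degree $pqk-N$. This is the least possible degree of a non-zero
difference, a bound that goes back to Davenport \cite{Da}. For a DZ-pair,
\begin{equation}\label{gq-eq}
  g(w)^q=Q(w)+O(|w|^{qk-N})\quad\text{as } w\to\infty .
\end{equation}

\begin{exmp}
For $p=2$, $q=3$, $k=3$ there is the classical pair (cf.\ \cite{BCHS})
\[
  P=w^6+4w^4+10w^2+6,\qquad Q=w^9+6w^7+21w^5+35w^3+\tfrac{63}2w .
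\]
Here $P^3-Q^2=27w^4+\frac{351}4w^2+216$ and $e_1=3$. This pair accounts for
the break at $s=9$ in Example~\ref{23-exmp}.
\end{exmp}

By a \emph{tree of order $k$} we mean a bicoloured plane tree with $pk$ black
and $qk$ white vertices, whose $N$ edges carry positive integer weights. The
weights must add up to $q$ at each black vertex and to $p$ at each white one.
Isomorphisms preserve colours, weights and the cyclic orders at the vertices.
The following consequence of Riemann's existence theorem has its origin in
the work of Stothers \cite{St} and Zannier \cite{Za}. The formulation by
weighted trees is that of Pakovich and Zvonkin \cite[Sect.~2]{PZ}.

\begin{thm}\label{tree-thm}
The DZ-pairs of order $k$, modulo affine substitutions, correspond
bijectively to the isomorphism classes of trees of order $k$. The group of
affine substitutions that fix a pair is isomorphic to the automorphism group
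of its tree.
\end{thm}

Let $A_k$ be the number of centred DZ-pairs of order $k$ for which $W$ has a
prescribed value $\omega\ne0$. By \eqref{affine-eq}, a tree $T$ contributes
$N/|\operatorname{Aut}T|$ such pairs, whatever $\omega$ is. As
$\operatorname{Aut}T$ acts freely on the edges, $A_k$ is also the number of
isomorphism classes of trees of order $k$ with one \emph{marked edge}.

\section{Pointwise estimates}\label{pe-sect}

For a polynomial $P$ let $\|P\|=\max_{|z|\le4}|P(z)|$. We shall often use
that all norms on the polynomials of bounded degree are equivalent.

\begin{lem}\label{zeros-lem}
If $P\ne0$ has degree less than $m$ and at least $L$ zeros in $B(0,2)$, then
$\|P\|\le C_m\max_{j\ge L}|P^{(j)}(0)|$.
\end{lem}

\begin{proof}
Write $P=P_0S$, where $P_0$ is monic of degree $L$ with zeros in $B(0,2)$.
Its coefficients are bounded. Long division computes $S$ from $P_0$ and
the coefficients of $P$ of degree at least $L$.
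\end{proof}

The next result is the source of the exponents $\theta_k$.

\begin{prop}\label{quot-prop}
Given $m\ge1$ and $0<\eta<1$, there are $\varepsilon_0,c,C>0$ with the
following property. Let $P$, $Q$ be polynomials of degree less than $m$ such
that
\begin{equation}
  \|P\|=1,\qquad \|Q^p-P^q\|\le\varepsilon,\qquad
  0<\varepsilon\le\varepsilon_0.
\end{equation}
Let $U\subset B(0,2)$ be an open disc, and let $\Omega$ be the set of points
of $\overline U$ at distance at least $\eta$ from every zero of $P$. Assume
that $\partial U\subset\Omega$.

Then $|P|\ge c$ on $\Omega$, and $P$ has $pk$ zeros in $U$ for some integer
$k\ge0$. Moreover, there is a function $H$, holomorphic near $\overline U$
with $|H|\le C$ on $\overline U$, such that $H=Q^b/P^a$ if $k=0$, while for
$k\ge1$
\begin{equation}\label{quot-eq}
  |Q^b/P^a-H|\le C\varepsilon^{\theta_k}\quad\text{on }\Omega.
\end{equation}
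\end{prop}

\begin{proof}
Write $P=P_0P_1$, where $P_0=\prod_i(z-z_i)$ contains the zeros in $U$. Any
other zero $z'$ has distance at least $\eta$ from $\overline U$, so
$|z-z'|\ge c(4+|z'|)$ for $z\in\overline U$. Since $\|P\|=1$, this gives
$|P_1|\ge c$ on $\overline U$. On $\partial U$ we have $|P_0|\ge\eta^m$, so
$|P_1|\le C$ on $\overline U$ by the maximum principle. Thus
\begin{equation}\label{PP0-eq}
  c|P_0|\le|P|\le C|P_0|\quad\text{on }\overline U,
\end{equation}
and in particular $|P|\ge c$ on $\Omega$.

For small $\varepsilon_0$ we have $\|Q\|\le C$, and $|Q|\ge c$ on
$\partial U$. By Rouch\'e's theorem $P^q$ and $Q^p$ have equally many zeros
in $U$. As $p$ and $q$ are coprime, $\deg P_0=pk$. The case $k=0$ is now
clear, so let $k\ge1$.

For $R=Q^p-P^q$ there is the identity $PR'-qP'R=Q^{p-1}W$. It gives
$|W|\le C\varepsilon$ on $\partial U$, and therefore
\begin{equation}\label{W-eq}
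  |W|\le C\varepsilon\quad\text{on }\overline U.
\end{equation}
Put $t=\varepsilon^{1/(dk-1)}$, which we may assume to be less than $\eta/2$,
and $E=\{\,z:|P_0(z)|\le t^{pk}\,\}$. Every point of $E$ is within distance
$t$ of some $z_i$. We claim that
\begin{equation}\label{QE-eq}
  |Q|\le Ct^{qk}\quad\text{on }E.
\end{equation}

Fix $z_0\in E$ and let $\mu(\rho)=\prod_i(\rho+|z_0-z_i|)$. Since
$\mu(0)\le t^{pk}\le\mu(t)$, there is $\rho_0\in[0,t]$ with
$\mu(\rho_0)=t^{pk}$. Then $\mu(\rho)\ge\max(t,\rho)^{pk}$ for
$\rho\ge\rho_0$. Call a unit vector $v$ \emph{good} if it makes an angle of
at least $1/m$ with every non-zero $z_i-z_0$. For good $v$,
\[
  c\mu(\rho)\le|P_0(z_0+\rho v)|\le\mu(\rho)\quad\text{for }\rho\ge0.
\]
The point $z_0+\rho_0v$ lies in $U$ because $2t<\eta$. Along the ray from this
point to $\partial U$ we integrate
\[
  (QP^{-q/p})'=p^{-1}WP^{-d/p},
\]
using any continuous branch of $P^{1/p}$. By \eqref{PP0-eq} and \eqref{W-eq},
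\[
  |QP^{-q/p}|(z_0+\rho_0v)
  \le C+C\varepsilon\int_0^\infty\max(t,\rho)^{-dk}\,d\rho
  \le C+2C\varepsilon t^{1-dk}=3C.
\]
So $|Q(z_0+\rho_0v)|\le Ct^{qk}$ for every good $v$. The good vectors have
measure at least $2\pi-2$, so we can choose $m$ of them with mutual distances
at least $c_m$. Lagrange interpolation of $v\mapsto Q(z_0+\rho_0v)$,
evaluated at $v=0$, now yields \eqref{QE-eq}.

Let $\chi=\chi_0(t^{-pk}|P_0|)$, where $\chi_0$ is smooth, vanishes on
$[0,\frac12]$ and equals $1$ on $[1,\infty)$. Put $F=Q^b/P^a$ and
$\phi=F\,\dbar\chi$. This is a smooth function supported in $E$. On its
support, $|F|\le Ct^{k(bq-ap)}=Ct^k$ and
$|\dbar\chi|\le C|P_0'/P_0|\le C\sum_i|z-z_i|^{-1}$. Since $E$ has area at
most $Ct^2$, we have $\int_E|z-z_i|^{-1}\,dA\le Ct$. Hence
\[
  \int|\phi|\,dA\le Ct^{k+1}=C\varepsilon^{\theta_k}.
\]
The function $H=\chi F-\phi*\frac1{\pi z}$ is holomorphic near
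$\overline U$. On $\Omega$ we have $\chi=1$, and the distance to $E$ is at
least $\eta/2$. This proves \eqref{quot-eq}. In particular $|H|\le C$ on
$\partial U$, hence on $\overline U$.
\end{proof}

\section{Littlewood--Paley analysis}\label{LP-sect}

We use the easy half of Dyn'kin's description of smoothness by pseudoanalytic
extension \cite{Dy}. A proof is included because the boundary values are
attained here only pointwise.

\begin{lem}\label{dyn-lem}
Let $f$ be continuous on $\R$, and let $r>0$. Suppose that
$\tilde f\in C^1(\C\setminus\R)$ vanishes for $|\Im z|\ge1$, that
$\tilde f(x+iy)\to f(x)$ as $y\to0$ for every $x$, and that
\[
  |\tilde f(z)|\le1,\qquad|\dbar\tilde f(z)|\le|\Im z|^{r-1}.
\]
Then $\|f\|_r\le C_r$.
\end{lem}

\begin{proof}
Split $\varphi$ into its parts on the positive and the negative half-axis,
and let $K^\pm$ be their inverse Fourier transforms. These are entire, and
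$|K^\pm(w)|\le C(1+|w|)^{-r-3}$ for $\pm\Im w\ge0$. Put
$K_j^\pm=2^jK^\pm(2^j\cdot)$. Apply Stokes' formula to
$\tilde f(z)K^\pm_j(x-z)\,dz$ in the half-plane $\pm\Im z<-\delta$, and let
$\delta\to0$. By dominated convergence,
\[
  |f*K_j^\pm(x)|\le
  C\int_\C|\Im z|^{r-1}\,2^j(1+2^j|x-z|)^{-r-3}\,dA(z)=C'2^{-jr}.
\]
The claim follows from \eqref{LP-eq}.
\end{proof}

\begin{thm}\label{reg-thm}
Let $s>0$, and let $f\colon\R^n\to\C$ satisfy $f^p,f^q\in C^s_*(\R^n)$. Put
$r=\sigma_1(s)$, or $r=\sigma_2(s)$ if $f$ is real-valued. Then
$f\in C^r_*(\R^n)$, and
\begin{equation}
  \|f\|_r\le C_{p,q,s}\bigl(\|f^p\|_s^{1/p}+\|f^q\|_s^{1/q}\bigr).
\end{equation}
\end{thm}

\begin{proof}
The norm \eqref{norm-eq} involves only restrictions to lines, so we may
take $n=1$. By homogeneity we may assume that $u=f^p$ and $v=f^q$ have norms
at most $1$. The function $f$ is continuous, since $|f|=|u|^{1/p}$ and
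$f=v^b/u^a$ where $u\ne0$. Fix an integer $m>s$ and put $\eta=1/(100m)$.

\emph{Step 1: local holomorphic functions.}
Let $\zeta=x+iy$ with $0<\ell=|y|\le1$. Let $P$ and $Q$ be the Taylor
polynomials of degree $m-1$ of $u_\ell$ and $v_\ell$ at $x$. By
\eqref{ul-eq},
\begin{equation}\label{taylor-eq}
  |u-P|+|v-Q|\le C\ell^s\quad\text{on }[x-2\ell,x+2\ell].
\end{equation}
Define $M$ by $M^p=\max_{|z-x|\le4\ell}|P(z)|$, so that $M\le C$. Let $K\ge1$
be a constant to be chosen. If $M\le K\ell^{s/q}$, we call $\zeta$
\emph{flat} and put $H_\zeta=0$.

Suppose that $M>K\ell^{s/q}$. On the interval in \eqref{taylor-eq} we then
have $|f|\le CM$ and $|Q|\le CM^q$. Since $u^q=v^p$, it follows there that
\[
  |Q^p-P^q|\le C\ell^s(M^{pq-q}+M^{pq-p})\le C\ell^sM^{pq-q}.
\]
By equivalence of norms, the polynomials $M^{-p}P(x+\ell z)$ and
$M^{-q}Q(x+\ell z)$ satisfy the assumptions of Proposition~\ref{quot-prop}
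with
\[
  \varepsilon=C_1\ell^sM^{-q}\le C_1K^{-q}.
\]
Here $C_1$ does not depend on $K$, and we fix $K$ so that
$C_1K^{-q}\le\varepsilon_0$.

There is a radius $\rho\in[\ell/2,3\ell/4]$ such that the circle
$|z-\zeta|=\rho$ has distance at least $\eta\ell$ from the zeros of $P$. Let
$pk$ be the number of zeros inside it. The proposition gives a holomorphic
$H_\zeta$ on $B(\zeta,\ell/2)$ with $|H_\zeta|\le CM$. We claim that
\begin{equation}\label{H-eq}
  |Q^b/P^a-H_\zeta|\le C\ell^r
\end{equation}
at all points of $B(\zeta,\ell/2)$ at distance at least $\eta\ell$ from the
zeros of $P$.

For $k=0$ the left-hand side vanishes. For $k\ge1$ it is at most
\begin{equation}\label{err-eq}
  CM\varepsilon^{\theta_k}=C'\ell^{s\theta_k}M^{1-q\theta_k}.
\end{equation}
If $q\theta_k\ge1$, this is at most $C\ell^{s/q}$ because $M\ge\ell^{s/q}$.
Let $q\theta_k<1$. The polynomial $P$ has at least $\nu pk$ zeros in
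$B(x,2\ell)$: for real $f$ it is real, and $B(\zeta,\rho)$ is disjoint from
its mirror image. Lemma~\ref{zeros-lem} and \eqref{ul-eq} therefore give
\[
  M\le C\ell^{\min(\nu k,\,s/q)}.
\]
So \eqref{err-eq} is at most $C\ell^{s/q}$ if $\nu k\ge s/q$, and at most
$C\ell^{\nu k+\theta_k(s-\nu qk)}$ otherwise. In view of
\eqref{sigmanu-eq} this proves \eqref{H-eq}.

\emph{Step 2: comparison of neighbours.}
Let $\zeta^*$ be a second such point, with $|\zeta-\zeta^*|\le\ell/10$, and
mark its data by a star. We show that
\begin{equation}\label{HH-eq}
  |H_\zeta-H_{\zeta^*}|\le C\ell^r\quad\text{on }B(\zeta,\ell/5).
\end{equation}
By \eqref{taylor-eq} and equivalence of norms,
$|P-P^*|+|Q-Q^*|\le C\ell^s$ on $B(x,5\ell)$. Hence $M+\ell^{s/q}$ and
$M^*+\ell^{s/q}$ are comparable. If one of the two points is flat, both
functions in \eqref{HH-eq} are $O(\ell^{s/q})$, and we are done.

Otherwise $M$ and $M^*$ are comparable. By the choice of $\eta$ there is a
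circle about $\zeta$, of radius between $\ell/5$ and $\ell/4$, at distance at
least $\eta\max(\ell,\ell^*)$ from the zeros of $PP^*$. The closed disc that
it bounds lies in the domains of both functions. On the circle, $|P|$ and
$|P^*|$ are comparable to $M^p$, and $|Q|+|Q^*|\le CM^q$. So there
\[
  |Q^b/P^a-(Q^*)^b/(P^*)^a|\le CM\ell^s(M^{-p}+M^{-q})
  \le C\ell^sM^{1-q}\le C\ell^{s/q}.
\]
Now \eqref{H-eq} and the maximum principle give \eqref{HH-eq}.

\emph{Step 3: gluing.}
Take a Whitney partition of unity $(\chi_j)$ for the set
$0<|\Im z|\le\frac12$. Thus $\chi_j\ge0$ is supported in
$B(\zeta_j,\ell_j/30)$, where $\ell_j=|\Im\zeta_j|\le1$, the supports have
bounded overlap, and $|\nabla\chi_j|\le C/\ell_j$. Put
$F=\sum_j\chi_jH_{\zeta_j}$, which is bounded. Since
$\sum_j\dbar\chi_j=0$, the estimate \eqref{HH-eq} gives
\[
  |\dbar F(z)|\le C|\Im z|^{r-1}\quad\text{for }0<|\Im z|<\tfrac12.
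\]

Fix $x_0\in\R$, and consider the $\zeta_j$ that contribute to $F(x_0+iy)$ as
$y\to0$. By \eqref{taylor-eq}, their polynomials $P$ and $Q$ differ from
$u(x_0)$ and $v(x_0)$ by $o(1)$ on the discs $B(\Re\zeta_j,4\ell_j)$. If
$f(x_0)=0$, then $M\to0$, so $F(x_0+iy)\to0$. If $f(x_0)\ne0$, then
eventually these points are not flat and have $k=0$. Hence
$F(x_0+iy)\to v(x_0)^b/u(x_0)^a=f(x_0)$.

It remains to multiply $F$ by a cut-off function of $\Im z$ and to apply
Lemma~\ref{dyn-lem}.
\end{proof}

\section{Pairs with non-vanishing residue}\label{res-sect}

The aim of this section is Theorem~\ref{res-thm}. The DZ-pairs appear at
infinity on the algebraic curve of pairs with $W(w)=w$. We show that they
account for so many of the branches at infinity that the residue cannot
vanish at all of them. As before, $N=dk-1$.

\subsection{Counting trees}
Put
\begin{equation}
  B_k=\tfrac12\sum_{k_1+k_2=k,\ k_1,k_2\ge1}A_{k_1}A_{k_2}.
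\end{equation}
The proof of the next lemma uses a surgery on weighted trees of the kind
employed in \cite{PZ} to prove their existence.

\begin{lem}\label{count-lem}
If $pk>q+1$, then $(k+1)(A_k+B_k)<(N-1)A_k$.
\end{lem}

\begin{proof}
There are $2B_k$ ordered pairs of marked trees $T_1$, $T_2$ of total order
$k$. Suppose that the marked edges have weights $\lambda_1<\lambda_2$. Delete
the marked edge of $T_1$. Join each of its endpoints to the endpoint of
opposite colour of the marked edge of $T_2$, by a new edge of weight
$\lambda_1$. Finally reduce $\lambda_2$ to $\lambda_2-\lambda_1$. In the
cyclic orders, the new edges take the place of the deleted edge in $T_1$, and
they immediately follow the marked edge in $T_2$.

The result is a marked tree of order $k$, from which $T_1$ and $T_2$ can be
recovered with their marks. So at most $2A_k$ ordered pairs have marked edges
of different weights. If such pairs make up a proportion of at least $\delta$,
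then
\begin{equation}\label{delta-eq}
  B_k\le A_k/\delta.
\end{equation}

To find $\delta$, we count the edges whose weight differs from a given
$\lambda$ in a tree of order $j$. If $\lambda\ge2$, then $\lambda$ fails to
divide $p$ or $q$. So every vertex of one of the colours has such an edge, and
there are at least $pj$ of them. If $\lambda=1$, we use that the total weight
is $pqj$ and that no weight exceeds $p$. This gives at least $(pq-d)j/(p-1)$
such edges. As there are fewer than $dj$ edges in all, one may take
\begin{equation}\label{delta2-eq}
  \delta=\frac1d\min\Bigl(p,\ q-1-\frac1{p-1}\Bigr)>0.
\end{equation}

Next, $A_1>0$. Indeed, divide $[0,pq]$ into $p$ intervals of length $q$, and
also into $q$ intervals of length $p$. By coprimality their overlaps, weighted
by length, form a tree of order $1$. Now \eqref{delta-eq} gives $A_k>0$ for
all $k$ by induction. It therefore suffices to verify
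\begin{equation}\label{need-eq}
  (k+1)(1+1/\delta)<dk-2.
\end{equation}

If $p\ge3$, then $d\ge7$, $k\ge2$ and $1/\delta\le2d/5$. If $p=2$ and
$q\ge5$, then $d\ge7$, $k\ge4$ and $1/\delta\le d/2$. In both cases
\eqref{need-eq} holds for the smallest $k$, and the right-hand side grows
faster with $k$ than the left.

For $p=2$, $q=3$ we have $k\ge3$ and need a better $\delta$. A tree of order
$j$ has $5j-1$ edges, of weight $1$ or $2$, and total weight $6j$. So the
proportion of edges of weight $2$ is exactly $\theta_j\le\frac12$. Two marked
edges thus have different weights with probability
$\theta_{k_1}(1-\theta_{k_2})+\theta_{k_2}(1-\theta_{k_1})$. For $k=3$ this
equals $\frac12$, and \eqref{need-eq} reads $12<13$. For $k\ge4$ it is at
least $\delta=2\theta_k(1-\theta_k)$. Then \eqref{need-eq} becomes
$7k^2-30k+11>0$, which is true.
\end{proof}

\subsection{Deformations}
The residue may conceivably vanish at a particular DZ-pair, but it cannot
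vanish along the following deformation.

\begin{lem}\label{def-lem}
Let $(P_\lambda,Q_\lambda)$ be pairs of order $k$ that depend holomorphically
on $\lambda$ near $0$ and have $W=1+\lambda w$. Then $e_1(\lambda)$ does not
vanish identically.
\end{lem}

\begin{proof}
Denote $\partial/\partial\lambda$ by a dot. The polynomials
$X=pP\dot Q-q\dot PQ$ and $Y=Q'\dot P-\dot QP'$ satisfy
$W\dot P=XP'+pYP$. In terms of $g=P^{1/p}$ this reads
\begin{equation}\label{ode-eq}
  W\dot g=Xg'+Yg.
\end{equation}
By \eqref{log-eq}, $\log(Q^p/P^q)=-\lambda w^{1-N}/(N-1)+O(w^{-N})$ at
infinity. The derivative of the left-hand side in $\lambda$ is $X/(PQ)$. This
gives the first of the relations
\[
  X=-\frac{w^2}{N-1}+O(w),\qquad Y=\frac{kw}{N-1}+O(1).
\]
The second follows from \eqref{ode-eq}, since $\dot g=O(w^{k-1})$.

The polynomial $P_0$ has simple zeros, so it is not a $p$-th power. Hence
there is a least $j$ such that $e_j(\lambda)$ in \eqref{g-eq} does not vanish
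identically. The non-zero polynomial $P-G^p$ is $O(w^{(p-1)k-j})$, so
$j\le(p-1)k$.

Suppose that $j\ge2$. Comparing the coefficients of $w^{1-j}$ in
\eqref{ode-eq} gives
\[
  \lambda\dot e_j=\frac{k+j}{N-1}\,e_j.
\]
But $0<k+j\le pk<N-1$, so this equation has no non-zero solution that is
holomorphic at $0$. Hence $j=1$.
\end{proof}

\subsection{The curve $W=w$}
Degenerating pairs are described by the next lemma.

\begin{lem}\label{cluster-lem}
Consider a sequence of pairs of order $k$ whose zeros $w_i$ converge, with
distinct limit points $\beta_1,\dots,\beta_l$. Suppose that
\[
  \sum_i\frac{\alpha_i}{w-w_i}-\frac{\kappa\,h(w)}{\prod_i(w-w_i)}
\]
is holomorphic in a fixed open disc containing the $\beta_j$. Here the numbers
$\kappa\ne0$ tend to $0$, and the holomorphic functions $h$ converge uniformly
to a polynomial $h_0\ne0$ of degree at most $1$.

Then each $\beta_j$ is the limit of $pk_j$ zeros of $P$ and $qk_j$ zeros of
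$Q$, for some integer $k_j$. Moreover $l\le1+\deg h_0$, with strict inequality
if $h_0$ vanishes at some $\beta_j$.
\end{lem}

\begin{proof}
Integrate over a small circle about $\beta_j$. The sum of the enclosed
$\alpha_i$ is an integer of size $O(\kappa)$, so it is eventually $0$. This
gives the first claim. It also shows that $h/\prod_i(w-w_i)$ has integral $0$
over the circle. In the limit, $h_0/\prod_j(w-\beta_j)^{dk_j}$ has no
residues.

This function therefore has a rational primitive with a zero of order
$dk-1-\deg h_0$ at infinity. The primitive has at most $dk-l$ poles, counted
with multiplicity, and fewer if some $h_0(\beta_j)=0$. A rational function has
as many zeros as poles, so the lemma follows.
\end{proof}

Let $\mathcal C$ be the affine algebraic set of pairs of order $k$ with
$W(w)=w$. Let $\Pi\colon\mathcal C\to\C$ be the product of the $N+1$ zeros of
$PQ$.

\begin{lem}\label{fibre-lem}
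The map $\Pi$ is proper. For large real $L$, the fibre $\Pi^{-1}(L^{N+1})$
consists of the following points, which depend continuously on $L$.
\begin{enumerate}
\item[(i)] There are $(N+1)A_k$ points at which $e_1\ne0$ and
\begin{equation}\label{one-eq}
  e_1=L^{\theta_k}\bigl(e^*+O(L^{-(N-1)/N})\bigr),
\end{equation}
where $e^*$ is the residue of some DZ-pair of order $k$.
\item[(ii)] There are $(N+1)B_k$ points at which $|e_1|\le CL^{\theta_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Properness.} Take a sequence in $\mathcal C$ along which the largest
modulus $\Lambda$ of a zero tends to infinity. After division of the zeros by
$\Lambda$, the Wronskian is $\Lambda^{1-N}w$. Lemma~\ref{cluster-lem} applies
to every convergent subsequence, with $h=w$. If a limit point were $0$, it
would be the only one, which is impossible. So $|\Pi|$ is comparable to
$\Lambda^{N+1}$, and $\Pi$ is proper.

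\emph{Clusters.} Now take points of the fibres along a sequence $L\to\infty$.
Let $w_i$ be their zeros divided by $L$. These are bounded, and with
$\kappa=L^{1-N}$ they satisfy
\begin{equation}\label{scaled-eq}
  \sum_i\frac{\alpha_i}{w-w_i}=\frac{\kappa w}{\prod_i(w-w_i)},
  \qquad\prod_iw_i=1.
\end{equation}
Along a subsequence they form one or two clusters $I_j$, of orders $k_j$, with
non-zero limits. Let $\beta_j$ now denote the mean of the $j$-th cluster. Put
$N_j=dk_j-1$ and $\tau_j=\kappa^{1/N_j}$, and write
\[
  w_i=\beta_j+\tau_jx_i\quad\text{for } i\in I_j,\qquad
  \sum_{i\in I_j}x_i=0.
\]

The $x_i$ are bounded. If not, then $\delta=\max_{i\in I_j}|w_i-\beta_j|$
satisfies $\kappa\delta^{-N_j}\to0$ along a subsequence, for some $j$. After
the substitution $w\mapsto\beta_j+\delta w$, Lemma~\ref{cluster-lem} applies
to this cluster with a constant $h_0$. So the rescaled zeros have a single
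limit point. This is absurd, for their mean is $0$ and their largest modulus
is $1$.

\emph{The equations.} Put $h_j(w)=w/\prod_{i\notin I_j}(w-w_i)$. The $w_i$ are
non-zero, hence distinct, and the first identity in \eqref{scaled-eq} is
equivalent to the equality of all residues:
\begin{equation}\label{inner-eq}
  \frac{h_j(\beta_j+\tau_jx_i)}
       {\prod_{i'\in I_j\setminus\{i\}}(x_i-x_{i'})}=\alpha_i
  \quad\text{for }i\in I_j.
\end{equation}
In particular the $x_i$ of a cluster stay apart. Summed over $I_j$, the
right-hand sides give $0$ and the left-hand sides give $\kappa R_j$, where
\[
  R_j=\frac1{2\pi i}\oint\frac{w\,dw}{\prod_i(w-w_i)}
\]
is taken over a fixed small circle around the cluster. Moreover
$\sum_jR_j=0$. So \eqref{scaled-eq} is equivalent to the following square
system for $(\beta,x)$:
\begin{itemize}
\item $N_j$ of the equations \eqref{inner-eq} for each cluster;
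\item $\prod_iw_i=1$, and also $R_1=0$ if there are two clusters.
\end{itemize}
This system is holomorphic in $(\beta,x,\tau)$ also at $\tau=0$.

At $\tau=0$ the second group involves only $\beta$. For one cluster it reads
$\beta_1^{N+1}=1$. For two clusters, computation of the residue shows that
$R_1$ is a non-zero constant multiple of
$(N_2\beta_1+N_1\beta_2)(\beta_1-\beta_2)^{-N}$. The equations are then
\[
  N_2\beta_1+N_1\beta_2=0,\qquad\beta_1^{N_1+1}\beta_2^{N_2+1}=1.
\]
In either case there are $N+1$ solutions, all simple. Given $\beta$, the first
group says that the $x_i$, $i\in I_j$, are the zeros of a centred DZ-pair of
order $k_j$ with $W=h_j(\beta_j)$. There are $A_{k_j}$ such pairs.

These solutions are simple too. To see this, let $S=\prod_{i\in I_j}(w-x_i)$,
and let $\dot x$ be a tangent vector with sum $0$ along which the residues
$\rho_i$ of $1/S$ are stationary. Then
\[
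  \sum_{i\in I_j}\frac{\rho_i\dot x_i}{(w-x_i)^2}
  =-\frac{\dot S}{S^2}=O(w^{-N_j-3}).
\]
So $\sum\rho_i\dot x_i/(w-x_i)$ vanishes to order $N_j+2$ at infinity, while
it has at most $N_j+1$ poles. Hence $\dot x=0$.

By the implicit function theorem, each solution at $\tau=0$ continues uniquely
and holomorphically to small $\tau$. By the compactness shown above, this
gives the whole fibre for large $L$. There are $(N+1)A_k$ points with one
cluster. As the two clusters are unordered, there are $(N+1)B_k$ points with
two.

\emph{The residues.} Note that $L^{k+1}\kappa^{\theta_k}=L^{\theta_k}$. In the
case of one cluster, \eqref{affine-eq} shows that $e_1$ is $L^{\theta_k}$
times the residue of the pair with zeros $x_i$. That residue is holomorphic in
$\tau_1=L^{-(N-1)/N}$, which gives \eqref{one-eq}. The pair has
$W=\beta_1+\tau_1w$. A dilation by $\beta_1^{1/N}$ turns this into
$1+\lambda w$, where $\lambda$ is a local coordinate at $\tau_1=0$. So by
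Lemma~\ref{def-lem} the residue is non-zero for small $\tau_1\ne0$.

In the case of two clusters, consider the pair with zeros $w_i$. Its root
$P^{1/p}$ is single-valued outside the discs $B(\beta_j,C\tau_j)$, as these
contain $pk_j$ zeros of $P$. On their boundaries it is $O(\tau_j^{k_j})$.
Integration over the two circles gives
\[
  |e_1|\le CL^{k+1}\sum_j\tau_j^{k_j+1}
  =CL^{k+1}\sum_j\kappa^{\theta_{k_j}}\le 2CL^{\theta_k},
\]
because $\theta_{k_j}\ge\theta_k$.
\end{proof}

\begin{thm}\label{res-thm}
If $pk>q+1$, there is a DZ-pair of order $k$ with $e_1\ne0$.
\end{thm}

\begin{proof}
Since $\Pi$ is proper, its fibres are finite, so $\dim\mathcal C\le1$. Let
$\mathcal C'$ be the union of the one-dimensional irreducible components of
$\mathcal C$ on which $e_1$ does not vanish identically. It contains the
points in Lemma~\ref{fibre-lem}(i). The map $\Pi\colon\mathcal C'\to\C$ is a
finite branched covering. So the product of the values of $e_1$ over the
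generic fibre extends to a polynomial $\mathcal N$ on $\C$, and
$\mathcal N\not\equiv0$.

Suppose that all DZ-pairs of order $k$ have residue $0$. Then
Lemma~\ref{fibre-lem} gives, for large $L$,
\[
  |\mathcal N(L^{N+1})|\le CL^{(N+1)\gamma},\qquad
  \gamma=\frac{(k+1)(A_k+B_k)-(N-1)A_k}{N}.
\]
By Lemma~\ref{count-lem} we have $\gamma<0$. But a non-zero polynomial cannot
tend to $0$ at infinity.
\end{proof}

\section{Optimality}\label{opt-sect}

The counterexamples are obtained by placing a small copy of a DZ-pair just
off the real axis.

\begin{thm}\label{opt-thm}
Let $\nu\in\{1,2\}$ and $s\ge\nu q/p$. There is a compactly supported
function $f$ on $\R^n$, real-valued if $\nu=2$, such that
$f^p,f^q\in C^s_*$ while $f\notin C^{r}_*$ for every $r>\sigma_\nu(s)$.
\end{thm}

\begin{proof}
It suffices to treat $n=1$ and then multiply by a cut-off function in the
other variables. Fix an integer $m>s$, and a real
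$\chi\in C^\infty_0((-1,1))$ equal to $1$ near $0$. We first construct smooth
functions $f_\ell$, for small $\ell>0$, that are supported in $[-1,1]$ and
satisfy
\begin{equation}\label{block-eq}
  \|f_\ell^p\|_s+\|f_\ell^q\|_s\le C,\qquad
  |\Delta^m_{\ell h}f_\ell(\ell y_0)|\ge c\,\ell^{\sigma_\nu(s)}
\end{equation}
for some fixed real $y_0$ and $h\ne0$.

The upper bounds will come from the following observation. If $u$ is smooth
and
\begin{equation}\label{symbol-eq}
  |u^{(j)}(x)|\le C(|x|+\ell)^{s-j}\quad\text{for }|x|\le1,\ 0\le j\le m,
\end{equation}
then $\|\chi^qu\|_s\le C'$. Indeed, $\chi^qu$ obeys the same bounds on $\R$.
One estimates its $m$-th difference at $x$ with step $h'$ by the $m$-th
derivative if $|x|+\ell\ge2m|h'|$, and by the size of the function otherwise.

\emph{Case 1: $\sigma_\nu(s)=s/q$.} Let $\Phi(y)=(y+i)^{1/p}$ for $\nu=1$ and
$\Phi(y)=(y^2+1)^{1/p}$ for $\nu=2$. Put
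$f_\ell(x)=\chi(x)\ell^{s/q}\Phi(x/\ell)$. Since $ps/q\ge\nu$, the function
$f_\ell^p$ is $\chi^p$ times a polynomial with bounded coefficients. For the
same reason $\ell^s\Phi(x/\ell)^q$ satisfies \eqref{symbol-eq}. As $\Phi$ is
not a polynomial, some $\Delta_h^m\Phi(y_0)$ is non-zero. This gives
\eqref{block-eq}.

\emph{Case 2: $\sigma_\nu(s)<s/q$.} Then
$\sigma_\nu(s)=\nu k+\theta_k(s-\nu qk)$ for some $k$ with $\nu qk<s$ and
$pk>q+1$. By Theorem~\ref{res-thm} there is a DZ-pair of order $k$ with
$e_1\ne0$. With $g$ as in \eqref{g-eq} and $N=dk-1$, put
\[
  t=\ell^{(s-\nu qk)/N},\qquad \phi_t(y)=t^kg\bigl((y+i)/t\bigr).
\]
For small $\ell$, the function $\phi_t$ is holomorphic on $|y+i|>\frac14$.
Let $\Phi_t=\phi_t$ for $\nu=1$ and $\Phi_t=|\phi_t|^2$ for $\nu=2$, and
define
\[
  f_\ell(x)=\chi(x)\,\ell^{\nu k}\Phi_t(x/\ell).
\]

Here $\Phi_t^p$ is a polynomial of degree $\nu pk$ with bounded coefficients,
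so $\|f_\ell^p\|_s\le C$. By \eqref{gq-eq} and Cauchy's estimates,
$\Phi_t^q=S_t+t^NE_t$ on $\R$, where $S_t$ is a polynomial of degree $\nu qk$
with bounded coefficients and
\[
  |E_t^{(j)}(y)|\le C_j(1+|y|)^{\nu qk-j}\le C_j(1+|y|)^{s-j}.
\]
Since $\ell^{\nu qk}t^N=\ell^s$, the contribution of $E_t$ to $f_\ell^q$ is
$\chi^q\ell^sE_t(x/\ell)$, to which \eqref{symbol-eq} applies. Hence
$\|f_\ell^q\|_s\le C$.

On the other hand, \eqref{g-eq} shows that $\Phi_t$ differs from a polynomial
of degree $\nu k<m$ by $t^{k+1}(\Theta+O(t))$, locally uniformly on $\R$.
Here
\[
  \Theta(y)=\frac{e_1}{y+i}\quad\text{for }\nu=1,\qquad
  \Theta(y)=\frac{e_1(y-i)^k}{y+i}+\frac{\bar e_1(y+i)^k}{y-i}
  \quad\text{for }\nu=2.
\]
As $e_1\ne0$, the function $\Theta$ has a pole. So some
$\Delta^m_h\Theta(y_0)$ is non-zero. Since
$\ell^{\nu k}t^{k+1}=\ell^{\sigma_\nu(s)}$, we again obtain
\eqref{block-eq}.

In both cases we now put $\ell_j=2^{-j^2}$ and, for a large $j_0$,
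\[
  f(x)=\sum_{j\ge j_0}2^{-jm}f_{\ell_j}\bigl(2^{j+2}(x-2^{-j})\bigr).
\]
The terms have disjoint supports, so powers of $f$ may be taken term by term.
Thus $\|f^p\|_s+\|f^q\|_s\le C\sum_j2^{j(s-m)}<\infty$. By \eqref{block-eq},
$f$ has an $m$-th difference with step $2^{-j-2}\ell_jh$ of size at least
$c2^{-jm}\ell_j^{\sigma_\nu(s)}$. So $f\notin C^r_*$ for
$\sigma_\nu(s)<r<m$, and hence for all larger $r$ as well.
\end{proof}

For the classical spaces $C^m$, Theorems~\ref{reg-thm} and~\ref{opt-thm} have
the following consequence.

\begin{cor}
Let $m\ge\nu q/p$ and $j\ge0$ be integers. For functions on a non-empty open
subset of $\R^n$, real-valued if $\nu=2$, the implication
\[
  f^p,f^q\in C^m\quad\Longrightarrow\quad f\in C^j
\]
is true if $j<\sigma_\nu(m)$ and false if $j>\sigma_\nu(m)$.
\end{cor}

\begin{proof}
For the first part, multiply $f$ by a cut-off function and use that compactly
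supported $C^m$ functions belong to $C^m_*$. For the second, apply
Theorem~\ref{opt-thm} with an $s>m$ such that $\sigma_\nu(s)<j$, and rescale.
\end{proof}

For example, a real function with $f^2,f^3\in C^{22}$ belongs to $C^7$,
whereas $f^2,f^3\in C^{21}$ is not enough.

\begin{rem}
Theorem~\ref{reg-thm} holds for every $s>0$, but optimality is asserted only
for $s\ge\nu q/p$. Some restriction is needed: for $s<1$, a continuous $p$-th
root of a $C^s_*$ function already belongs to $C^{s/p}_*$.
\end{rem}

\begin{rem}
The idea of regularising a quotient of holomorphic approximants, and of
correcting it by a $\dbar$-equation, is due to \cite{MO} and was developed in
\cite{Th,NRS}. The exact exponent comes from the additional ingredients of
Sections~\ref{pe-sect} and~\ref{LP-sect}: the Wronskian bound \eqref{QE-eq},
the divisibility by $p$ of the number of zeros in a cluster, and
Lemma~\ref{zeros-lem}. By \eqref{asymp-eq}, Theorem~\ref{reg-thm} contains
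Joris' theorem.
\end{rem}

\begin{rem}
By \eqref{log-eq}, the pairs in Section~\ref{res-sect} correspond to
meromorphic differentials with prescribed residues. Their degeneration into
clusters of total residue zero, as in Lemma~\ref{cluster-lem}, is familiar
from the enumeration of such differentials; see Sugiyama \cite{Su} and
Gendron and Tahar \cite{GT}. The quantity $e_1$ is a residue of a different
differential, namely $P^{1/p}dw$, and we know of no earlier result on its
non-vanishing.
\end{rem}

\end{document}
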